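# Fragmentation and regeneration of a high-density Bose-Einstein condensate in a wide time-varying anharmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fragmentation-regeneration (FR) process has been observed numerically in a modified Gross-Pitaevskii equation (mGPE) with quantum fluctuations, three-body loss, feeding and a trap $\alpha x^4-\beta(t)x^2+\eta(t)x^3$. We derive FR rigorously from the full equation in the limit $\alpha\to0$, with no restriction on the size of the norm. A pulse of width of order $\alpha^{-1/6}$ accumulates a cubic phase, and a damped quintic scattering operator acts on it at each focus. When the phase is large, the pulse breaks into fringes of full contrast and then recovers its shape. For all but countably many initial chirps this happens at every focus, under quadratic as well as cubic modulation. The number of atoms lost in one event obeys a two-thirds law. For a narrow pulse launched over a static barrier we obtain a return map that is valid for any multiple of the Ehrenfest time.

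**Keywords:** Bose-Einstein condensate, fragmentation, caustics, three-body recombination, quantum fluctuations

## 1. Introduction

Guided matter waves are useful only while their shape can be controlled. In a parabolic trap the shape of a Bose-Einstein condensate (BEC) evolves independently of its center of mass. In an anharmonic trap the two are coupled, and at high densities quantum fluctuations and three-body recombination also intervene.

Flores-Calderón, Fujioka and Espinosa-Cerón [1] studied an mGPE containing all these effects. Their simulations showed a pulse that splits into narrow peaks and then reassembles. This FR process persisted when the cubic term of the trap was modulated, and it was lost when the quadratic term was modulated. Their variational approximation could not describe it, so its mechanism and its range of validity were left open.

For the linear Schrödinger equation, it is known that a packet stretched in a wide anharmonic potential acquires a cubic phase and refocuses into Airy fringes [2,3]. A recent general description of the first refocusing in terms of classical trajectories is given in [4], and fold caustics in matter-wave lenses are studied in [5]. We take the cubic-phase mechanism from these works. Linear propagation on logarithmic time scales, including the reconstruction of a packet at a barrier top, is treated in [6,7].

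For nonlinear equations, Carles [8] showed that each focus in a harmonic trap is described by a scattering operator, and we use this idea too. The vector-field method behind that result is specific to potentials of degree at most two [9]. For subquadratic potentials, Carles and Fermanian Kammerer [10] justified a harmonic envelope equation up to times $c\log\log(1/\hbar)$. In the one-dimensional cubic case they reached $c\log(1/\hbar)$ for some $c>0$. Here $\alpha$ plays the role of $\hbar$, and $\log(1/\hbar)$ is the Ehrenfest time scale. Other results concern packets that escape from a short-range potential [11], or cubic-quintic solitons on fixed time intervals [12]. None of these results describes a nonlinear pulse that fragments repeatedly in an anharmonic trap.

We will first obtain an asymptotic law for the full mGPE that holds through any number of foci. We will then see that this law produces FR for both kinds of modulation, so the distinction observed in [1] is not a general property of the equation. The proofs rest on a stability estimate supplied by the three-body loss, whose constant does not depend on the trap.

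The paper is organized as follows. Sec. 2 presents the model, and Sec. 3 derives the asymptotic law. In Sec. 4 we deduce the FR process, and in Sec. 5 we determine the effect of the quantum fluctuations and of the loss. Sec. 6 treats narrow pulses launched from the barrier. Sec. 7 contains the conclusions.

## 2. Model

We consider the dimensionless mGPE of [1],

$$i\psi_t=-\psi_{xx}+V\psi+F(\psi)+\tfrac{i\gamma}{2}\psi,\qquad V=\varepsilon^2x^4-\beta(t)x^2+\varepsilon\kappa(t)x^3, \tag{1}$$

$$F(\psi)=-|\psi|^2\psi+g_1|\psi|^3\psi+Q(\psi),\qquad Q(\psi)=\left(g_2-\tfrac i2K_3\right)|\psi|^4\psi .$$

Thus $\alpha=\varepsilon^2$ and $\eta=\varepsilon\kappa$. The values $\alpha=0.00012$ and $\eta=0.005\sin\omega_0t$ of [1] give $\varepsilon\approx0.011$ and $\kappa\approx0.46\sin\omega_0t$, which motivates the limit $\varepsilon\to0$.

The constants $g_1\in\mathbb R$, $g_2>0$ and $K_3>0$ are fixed. The feeding $\gamma\ge0$ is bounded and may depend on $\varepsilon$. The functions $\beta,\kappa$ are $C^1$ and bounded together with their derivatives.

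We write $\|\cdot\|$ for the $L^2$ norm, $L^pL^r$ for $L^p_tL^r_x$, $D=-i\partial$, and $\mathcal F$ for the unitary Fourier transform. In an equality between functions, $o(1)$ refers to the $L^2$ norm. We also put $N(r)=-r^2+g_1r^3+g_2r^4$, so that $F(\psi)=N(|\psi|)\psi-\frac i2K_3|\psi|^4\psi$.

Initial data belong to $\{\psi\in H^2:x^4\psi\in L^2\}$, the common domain of the operators $-\partial_x^2+V(t)$. Since $F$ is locally Lipschitz there, a unique strong solution exists as long as $\|\psi\|_\infty$ stays bounded. It satisfies

$$\tfrac{d}{dt}\|\psi\|^2=\gamma\|\psi\|^2-K_3\|\psi\|_6^6 . \tag{2}$$

The functions $V$ and $N$ are bounded below, and $\operatorname{Re}[\bar\psi_x(|\psi|^4\psi)_x]\ge0$. Hence, for fixed $\varepsilon$, the energy $\mathcal E$ of the conservative part obeys $\dot{\mathcal E}\le C(\mathcal E+C\|\psi\|^2)+C\|\psi\|_6^6$. Together with (2), this bounds the $H^1$ norm on finite intervals, so the solution exists for all $t\ge0$.

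Next we pass to a moving frame, as in [10]. Let $\dot X=2P$, $\dot P=-V_x(X,t)$ and $\dot\Phi=P^2-V(X,t)$, with $\Phi(0)=0$. The scaled position $q=\varepsilon X$ satisfies

$$\ddot q=4\beta q-6\kappa q^2-8q^3. \tag{3}$$

The substitution $\psi=e^{i(\Phi+Py)}u(y,t)$, $y=x-X$, gives exactly

$$iu_t=-u_{yy}+(\omega y^2+\varepsilon\nu y^3+\varepsilon^2y^4)u+F(u)+\tfrac{i\gamma}2u, \tag{4}$$

where $\omega=6q^2+3\kappa q-\beta$ and $\nu=4q+\kappa$. For a trial function $\varphi$, we denote by $\mathcal R(\varphi)$ the left side of (4) minus the right side.

The width of the pulse will be governed by a real solution of the linearization of (3),

$$\ddot J=-4\omega J. \tag{5}$$

We call the zeros of $J$ *foci*. Where $J\ne0$, define the unitary lens transformation

$$M_Jg(y)=|J|^{-1/2}e^{i\dot Jy^2/4J}g(z),\qquad z=y/J .$$

With $F_J(g)=|J|^{1/2}F(|J|^{-1/2}g)$, direct differentiation gives

$$\mathcal R(M_Jg)=M_J\left[ig_t+J^{-2}g_{zz}-\left(\varepsilon\nu J^3z^3+\varepsilon^2J^4z^4+\tfrac{i\gamma}2\right)g-F_J(g)\right]. \tag{6}$$

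The cubic potential and the feeding are removed by the multiplier

$$E(t,t')=\exp\left\{\tfrac\gamma2(t-t')-i[\theta(t)-\theta(t')]z^3\right\},\qquad \theta(t)=\varepsilon\int_0^t\nu J^3\,dt'. \tag{7}$$

## 3. Profile Approximation

We begin with the stability estimate.

**Lemma 1.** *Let $u$ solve (4), and let $\varphi$ be absolutely continuous on $I=[t',t'']$ with values in the Schwartz space. Then*

$$\sup_I\|u-\varphi\|\le\Big(\|u(t')-\varphi(t')\|+\|\mathcal R(\varphi)\|_{L^1L^2}\Big)\exp\Big\{\tfrac\gamma2|I|+C\!\int_I\big(\|\varphi\|_\infty^{4/3}+\|\varphi\|_\infty^4\big)dt\Big\},$$

*where $C$ depends only on $g_1,g_2,K_3$.*

*Proof.* Put $\Delta=u-\varphi$ and $m=\max(|u|,|\varphi|)$. Pointwise,

$$\operatorname{Re}[(|u|^4u-|\varphi|^4\varphi)\bar\Delta]=\tfrac12(|u|^4+|\varphi|^4)|\Delta|^2+\tfrac12(|u|^4-|\varphi|^4)(|u|^2-|\varphi|^2)\ge\tfrac12m^4|\Delta|^2,$$

$$\operatorname{Im}[(N(|u|)u-N(|\varphi|)\varphi)\bar\Delta]=[N(|u|)-N(|\varphi|)]\operatorname{Im}(\varphi\bar\Delta)\le C|\varphi|(m+m^3)|\Delta|^2 .$$

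By Young's inequality,

$$C|\varphi|(m+m^3)-\tfrac14K_3m^4\le C'(|\varphi|^{4/3}+|\varphi|^4).$$

Since the potential is real,

$$\tfrac d{dt}\|\Delta\|^2\le2\operatorname{Im}\!\int[F(u)-F(\varphi)]\bar\Delta\,dy+\gamma\|\Delta\|^2+2\|\mathcal R(\varphi)\|\,\|\Delta\| .$$

Gronwall's inequality finishes the proof. ∎

Two equations independent of $\varepsilon$ will describe the moments when the pulse is dense:

$$iw_s=-w_{\xi\xi}+Q(w), \tag{8}$$

$$iU_t=-U_{yy}-\beta(t)y^2U+F(U). \tag{9}$$

The first applies at a focus. The second applies at the barrier top, and whenever we use it we assume $\beta\ge\beta_0>0$.

To treat them together, let $U$ denote a solution of either one. Let $\mathcal U(t)$ be the corresponding linear propagator from time $0$, and put $g(t)=\mathcal U(t)^{-1}U(t)$. The use of damping to obtain $L^2$ scattering follows Darwich [13]. The effect of a repulsive parabola on scattering was studied in [14].

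**Lemma 2.** *Prescribe $g(t_0)\in L^2$ at $t_0=0$ or $t_0=-\infty$. There is a unique solution on $(t_0,\infty)$ in $L^\infty L^2\cap L^4L^\infty$ (intersected with $L^2L^\infty$ for Eq. (9)). These norms, and the $L^1L^2$ norm of the nonlinear term, are bounded in terms of $\|g(t_0)\|$. The limit $g(+\infty)$ exists and is nonzero if $g(t_0)\ne0$. On bounded sets, $g(t_0)\mapsto U$ is Lipschitz into $L^\infty L^2\cap L^4L^\infty$.*

*Proof.* For (9), the kernel of $\mathcal U(t)\mathcal U(t')^{-1}$ has modulus $|4\pi B(t)|^{-1/2}$, where $\ddot B=4\beta B$, $B(t')=0$ and $\dot B(t')=1$. By comparison, this is at most $h(t-t')$, where

$$h(t)=C\,|\sinh(2\sqrt{\beta_0}\,t)|^{-1/2}.$$

Thus both propagators have the $L^1\to L^\infty$ bound $C|t-t'|^{-1/2}$, and the global Strichartz estimates [15] apply. They bound a linear solution in $L^\infty L^2\cap L^6L^6\cap L^4L^\infty$ by the $L^2$ norm of its datum and the $L^1L^2+L^{6/5}L^{6/5}$ norm of its source. For (9) we have $h\in L^1$. The $TT^*$ argument and Young's inequality then also give an $L^2L^\infty$ bound for $L^2$ data and $L^1L^2$ sources.

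With $m=\|U\|_\infty+\|U'\|_\infty$ we have

$$\|F(U)-F(U')\|\le C(m^2+m^4)\|U-U'\|,\qquad \|Q(U)-Q(U')\|\le Cm^4\|U-U'\|. \tag{10}$$

Hence Duhamel's formula is a contraction on any interval where the linear solution is small in $L^4L^\infty$, and also in $L^2L^\infty$ for (9). Such intervals include a neighborhood of $-\infty$. As in (2), we have $\|U(t)\|\le\|g(t_0)\|$ and $K_3\|U\|_{L^6L^6}^6\le\|g(t_0)\|^2$. For (8), this bounds $Q(w)$ in $L^{6/5}L^{6/5}$, and hence $w$ in $L^4L^\infty$.

For (9), split $F=F_3+F_5$ with $|F_j|\le C|U|^j$, and let $Y(t)=\|U(t)\|_6$. Hölder's inequality gives $\|F_3\|_{6/5}\le C\|U\|Y^2$. The interpolated dispersive estimate therefore yields

$$Y\le\|\mathcal U(t)g(t_0)\|_6+Ch^{2/3}*(Y^2+Y^5).$$

The first term lies in $L^3_t$, by interpolation between $L^\infty L^2$ and $L^2L^\infty$. So does the second, because $Y\in L^6$ and $h^{2/3}\in L^1\cap L^2$. Thus $Y\in L^3$, which bounds $F_3$ in $L^1L^2$. Since $F_5\in L^{6/5}L^{6/5}$, we obtain the $L^4L^\infty$ bound. This puts $F_5$ in $L^1L^2$ and gives the $L^2L^\infty$ bound.

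In both cases $\dot g\in L^1L^2$, so the solution is global and $g(+\infty)$ exists. This limit is nonzero for nonzero data because $\frac d{dt}\|U\|^2\ge-K_3\|U\|_\infty^4\|U\|^2$. Uniqueness and Lipschitz dependence follow from (10), Gronwall's inequality and the Strichartz estimates. ∎

For Eq. (8), we call $\mathcal Fg(-\infty)$ the *incoming profile*, and we define the scattering operator

$$\mathcal S:\ \mathcal Fg(-\infty)\longmapsto\mathcal Fg(+\infty).$$

We also need to smooth these solutions without increasing their norms. Let $T_r=e^{ir_1D}e^{ir_2y}$, $r\in\mathbb R^2$, be the phase-space translations. The operator

$$\Pi_\delta=e^{-\delta D^2}e^{-\delta y^2}$$

is the average of $T_r$ against a Gaussian probability of variance $2\delta$ in each coordinate. It maps $L^2$ continuously into the Schwartz space and tends strongly to the identity as $\delta\to0$.

Since the linear Hamiltonians are quadratic, $\mathcal UT_r\mathcal U^{-1}$ is again a phase-space translation, up to a phase. It therefore preserves all $L^p$ norms and maps solutions of (8) or (9) to solutions.

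For any function $Z(t)$, put $Z_\delta=\mathcal U\Pi_\delta\mathcal U^{-1}Z$. Then $\|U_\delta(t)\|_\infty\le\|U(t)\|_\infty$, and $U_\delta$ solves the linear equation with source $F(U)_\delta$. Moreover,

$$e_\delta:=\|U_\delta-U\|_{L^\infty L^2}+\|F(U)_\delta-F(U_\delta)\|_{L^1L^2}\longrightarrow0\qquad(\delta\to0), \tag{11}$$

with $Q$ in place of $F$ for (8). The first term tends to zero because the range of $g$ is relatively compact. The second does so by (10) and dominated convergence.

We can now state the asymptotic law. Let $t_1<t_2<\cdots$ be the positive foci. Starting from $a(0)=a_0$, define a profile $a(t)\in L^2(dz)$ by

$$a(t)=E(t,t')a(t')\quad\text{between foci},\qquad a(t_n^+)=\mathcal S\,a(t_n^-). \tag{12}$$

**Theorem 1.** *Let $\varepsilon\to0$ with $q(0)$ and $\dot q(0)$ bounded, and suppose that*

$$|J(0)|=L\to\infty,\qquad \dot J(0)=O(L),\qquad \varepsilon L^3=O(1).$$

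*Assume $u(0)=M_Ja_0+o(1)$, with $a_0$ in a fixed compact subset of $L^2$. Then the following hold for any bounded family of times $t=t(\varepsilon)\ge0$.*

*(a) If exactly $n$ foci precede $t$ and $L|J(t)|\to\infty$, then*

$$u(t)=e^{-i\pi n/2}M_Ja(t)+o(1). \tag{13}$$

*(b) Let $\sigma_n=\dot J(t_n)/2$, and let $w_n$ solve (8) with incoming profile $a(t_n^-)$. If $t-t_n=O(L^{-2})$, then*

$$u(y,t)=e^{-i\pi(2n-1)/4}|\sigma_n|^{1/2}\,w_n\big(\sigma_ny,\ \sigma_n^2(t-t_n)\big)+o(1). \tag{14}$$

*The conclusions are uniform under time shifts of $\beta$ and $\kappa$.*

*Proof.* On bounded time intervals, the energy estimate for (3) bounds $q$, $\omega$ and $\nu$. Hence $|J|+|\dot J|\asymp L$ and $\theta=O(1)$. The foci are simple and uniformly separated, and $|\sigma_n|\asymp L$. It suffices to argue along subsequences. By compactness and Lemma 2, we may then replace the profiles $a(t_n^\pm)$ by their limits.

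Surround each focus by a window of small fixed length. We show that an $o(1)$ error propagates across each interval between windows and across each window.

*Between windows.* Here $|J|\asymp L$. If the interval starts at $t'$, take $\varphi=e^{-i\pi n/2}M_JE(t,t')\Pi_\delta a(t')$. Then $\|\varphi\|_\infty\le C_\delta L^{-1/2}$, and (6) gives

$$\|\mathcal R(\varphi)\|\le C_\delta(L^{-1}+\varepsilon^2L^4)\to0 .$$

We apply Lemma 1, let $\varepsilon\to0$, and then let $\delta\to0$.

*Inside the window at $t_n$.* Let $b$ solve (5) with $b(t_n)=1/\sigma_n$ and $\dot b(t_n)=0$. Then $|b|\asymp1/L$ in the window, and $\dot Jb-J\dot b=2$. The variable $s=J/2b$ satisfies $\dot s=b^{-2}$ and $|s|\asymp L|J|$. The explicit kernel of $e^{-isD^2}$, together with $\frac{\dot b}{4b}+\frac1{4sb^2}=\frac{\dot J}{4J}$, gives for $s\ne0$

$$M_b\,e^{-isD^2}\mathcal F^{-1}=e^{-\frac{i\pi}4\operatorname{sgn}s}\,M_J\,e^{iD^2/4s}. \tag{15}$$

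Write $w=w_n$ and $\hat E=\mathcal F^{-1}E(t,t_n)\mathcal F$, and take

$$\varphi=e^{-i\pi(2n-1)/4}M_bW,\qquad W=\hat E\,w_\delta(s).$$

For fixed $\delta$, the function $H=\mathcal Fe^{isD^2}W$ is bounded in the Schwartz space. Thus $\|W\|_\infty\le C_\delta(1+|s|)^{-1/2}$. For fixed $s$ we have $t-t_n\to0$, so $W\to w_\delta(s)$ in the Schwartz space. Dominated convergence gives

$$\int\|\varphi\|_\infty^4dt=\int\|W\|_\infty^4ds\longrightarrow\|w_\delta\|_{L^4L^\infty}^4\le\|w\|_{L^4L^\infty}^4 .$$

By Hölder's inequality, the upper limit of the exponential factor in Lemma 1 is therefore bounded independently of $\delta$.

Now use (6) with $b$ in place of $J$. Multiplication by $y$ acts on $H$ as $Jz+ib\partial_z$. The residual has three parts.

1. The anharmonic terms contribute
$$\big\|\big[\varepsilon\nu\{J^3z^3-(Jz+ib\partial_z)^3\}-\varepsilon^2(Jz+ib\partial_z)^4\big]H\big\|\le C_\delta(\varepsilon L+\varepsilon^2L^4)\to0 .$$

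2. The cubic and quartic nonlinearities contribute, in $L^1L^2$, at most
$$C\int_{|s|\le CL^2}\big(|b|\,\|W\|_\infty^2+|b|^{1/2}\|W\|_\infty^3\big)ds\le C_\delta\big(L^{-1}\log L+L^{-1/2}\big)\to0. \tag{16}$$

3. The quintic term contributes $\int\|\hat EQ(w)_\delta-Q(W)\|\,ds$. By dominated convergence, its limit is at most $e_\delta$.

By (15), whenever $|s|\to\infty$ the function $\varphi$ lies within $Ce_\delta+o(1)$ of the approximation (13). This holds in particular at the left end of the window. Lemma 1 then gives $\limsup_{\varepsilon\to0}\sup\|u-\varphi\|\le Ce_\delta$ on the window. Letting $\delta\to0$ proves (a) there.

Finally, if $t-t_n=O(L^{-2})$, then $s=\sigma_n^2(t-t_n)+o(1)$, $b\sigma_n\to1$, $b\dot b\to0$, and $\hat E\to1$ strongly. This proves (b). ∎

## 4. Fragmentation and Regeneration

According to (12), the pulse reaches a focus carrying a cubic phase. We now examine what the nonlinear focus does when this phase is large. We take $\theta>0$, since the other sign follows by reflection.

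**Theorem 2.** *Let $w$ solve (8) with incoming profile $a=e^{-i\theta z^3}G$, and let $\theta\to\infty$.*

*(a) Uniformly for $G$ in compact subsets of $L^2$, we have $\mathcal Sa=a+o(1)$ and*

$$w(\xi,0)=\frac{G(k)e^{i(2\theta k^3-\pi/4)}+G(-k)e^{-i(2\theta k^3-\pi/4)}}{\sqrt{6\theta k}}+o(1),\qquad \xi=3\theta k^2,\ k>0. \tag{17}$$

*The main term is understood to be zero for $\xi<0$.*

*(b) If $G\in H^1$, then $\|\mathcal Sa-a\|=O(\theta^{-5/9})$. Put $\rho=(3\theta)^{1/3}$, $s=-\rho^3z_0$ and $\xi=\rho\zeta-s^2/\rho^3$. There is a real phase $\chi$, independent of $G$, such that*

$$\rho\,e^{-i\chi}w\longrightarrow\sqrt{2\pi}\,G(z_0)\operatorname{Ai}(-\zeta)\quad\text{in }L^6(dz_0\,d\zeta). \tag{18}$$

*Proof.* The linear solution with the same incoming profile is

$$w_0=(2\pi)^{-1/2}\int e^{i(\xi z-sz^2-\theta z^3)}G(z)\,dz .$$

Its phase equals $\chi+\rho\zeta(z-z_0)-\rho^3(z-z_0)^3/3$, where $\chi$ is its value at $z_0$. For $G\in H^1$ we have $\hat G=\mathcal FG\in L^1\cap L^2$, and Fourier inversion gives

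$$\rho\,e^{-i\chi}w_0=\int\hat G(m)e^{imz_0}\operatorname{Ai}(-\zeta-m/\rho)\,dm .$$

Apply the Hausdorff-Young inequality in $z_0$ and then Minkowski's inequality. The $L^6$ distance from this function to the limit in (18) is at most

$$C\,\Big\|\hat G(m)\,\|\operatorname{Ai}(\cdot-m/\rho)-\operatorname{Ai}\|_6\Big\|_{L^{6/5}(dm)}.$$

This tends to zero by dominated convergence, because $\operatorname{Ai}\in L^6$. Since $ds\,d\xi=\rho^4dz_0\,d\zeta$, it follows that $\|w_0\|_{L^6L^6}=O(\theta^{-1/9})$.

The Strichartz estimates give, on every interval $(-\infty,s)$,

$$\|w-w_0\|_{L^\infty L^2\cap L^6L^6}\le C\|w\|_{L^6L^6}^5 . \tag{19}$$

By continuity in $s$, we obtain $\|w\|_{L^6L^6}\le2\|w_0\|_{L^6L^6}$ for large $\theta$. The right side of (19) is then $O(\theta^{-5/9})$, which is $o(\theta^{-1/9})$. This proves (b).

By density and the Strichartz estimate, $\|w_0\|_{L^6L^6}\to0$ uniformly for $G$ in compact subsets of $L^2$. Hence $w-w_0\to0$ in $L^\infty L^2$, and it remains to prove (17) for $w_0$.

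If $G\in C_c^\infty(\mathbb R\setminus\{0\})$, the stationary points $z=\pm k$ give the main term. The error is $O(\theta^{-3/2})$ on a $\xi$-interval of length $O(\theta)$, and it decreases rapidly in $\theta+|\xi|$ elsewhere. It is therefore $O(\theta^{-1})$ in $L^2$. Since $d\xi=6\theta k\,dk$, the main term has norm at most $\sqrt2\|G\|$, and density completes the proof. ∎

For an even profile, the modulus of the main term in (17) is

$$2(6\theta k)^{-1/2}\,|G(k)|\,\big|\cos(2\theta k^3-\pi/4)\big| . \tag{20}$$

The whole pulse is thus divided into fringes of full contrast. The part $|z|\le Z$ of the profile produces $2\theta Z^3/\pi+O(1)$ of them.

To obtain FR at every focus, we must exclude accidental cancellations in $\theta(t_n)$. Fix $\gamma$, a solution $q$ of (3), and an even Schwartz function $G\neq0$, for instance a Gaussian. Consider the chirped pulses

$$u(y,0)=L^{-1/2}e^{i\lambda y^2/4}G(y/L),\qquad L=(\mu/\varepsilon)^{1/3}. \tag{21}$$

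Here $J=Lj$, where $j$ solves (5) with $j(0)=1$ and $\dot j(0)=\lambda$. Consequently

$$\theta(t_n)=\mu c_n,\qquad c_n=\int_0^{t_n}\nu j^3dt,$$

and neither $t_n$ nor $c_n$ depends on $\varepsilon$ or $\mu$.

**Theorem 3.** *Suppose that the zeros of $\nu=4q+\kappa$ are isolated. For all but countably many $\lambda$, every $c_n$ is nonzero. For such $\lambda$, the following hold in the limit $\varepsilon\to0$ followed by $\mu\to\infty$.*

*(a) Fragmentation: at each focus, $u$ is given by (14) and (20), with $\theta=\mu|c_n|$ and with $G$ replaced by $e^{\gamma t_n/2}G$. The pattern is reflected if $c_n<0$.*

*(b) Regeneration: at every other fixed time,*

$$|u(y,t)|=e^{\gamma t/2}|J|^{-1/2}|G(y/J)|+o(1).$$

*Proof.* Let $j_2=\partial_\lambda j$, which is independent of $\lambda$. The Wronskian of $j$ and $j_2$ equals one, so $j_2(t_n)\ne0$. On the open set of $\lambda$ where $t_n$ exists,

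$$\frac{dt_n}{d\lambda}=-\frac{j_2(t_n)}{\dot j(t_n)}\ne0 .$$

Since $j(t_n)=0$, the first three derivatives of $c_n$ have no boundary terms. Thus

$$\frac{d^3c_n}{d\lambda^3}=6\int_0^{t_n}\nu j_2^3\,dt,\qquad \frac{d^4c_n}{d\lambda^4}=6\,\nu(t_n)\,j_2(t_n)^3\,\frac{dt_n}{d\lambda}.$$

The fourth derivative has isolated zeros. By Rolle's theorem so does $c_n$, which proves the first assertion.

Theorem 2(a), the Lipschitz continuity of $\mathcal S$ and induction on $n$ give $a(t)=E(t,0)G+o(1)$ as $\mu\to\infty$. Statements (a) and (b) now follow from Theorems 1 and 2 and Lemma 2. ∎

For sinusoidal modulations $\nu$ is analytic. The hypothesis of Theorem 3 can then fail for only one trajectory, namely $q=-\kappa/4$. We add three observations.

**Observation 1.** The theorem covers all the traps of [1], including the coefficients $\beta\sin\omega_0t$ and $\beta(1+\epsilon\sin\omega_0t)$, for which the pulse was destroyed there. When $\kappa=0$, Eqs. (3) and (5) read

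$$\ddot q=(4\beta-8q^2)q,\qquad \ddot J=(4\beta-24q^2)J .$$

By Sturm's comparison theorem, there is at least one focus between any two consecutive crossings of $x=0$. Under a purely quadratic modulation, the pulses of Theorem 3 therefore undergo at least one FR event between consecutive crossings.

**Observation 2.** The scale $L\sim\alpha^{-1/6}$ cannot be lowered in general. If $\varepsilon L^3\to0$, then $\theta\to0$ in Theorem 1. For a Gaussian $a_0$ of small amplitude $A$, Eq. (19) shows that the focal wave is then a Gaussian up to $O(A^5)$. For the value of $\alpha$ used in [1], $\alpha^{-1/6}\approx4.5$.

**Observation 3.** The pulse remains concentrated within $O(L)$ of the Newtonian trajectory, even while it is fragmented. This distance is much smaller than the size $1/\varepsilon$ of the trap. What the Gaussian and supergaussian trial functions of [1] lack in this regime is the cubic phase $\theta z^3$.

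## 5. Quantum Fluctuations

Estimate (16) shows that the two-body attraction and the Lee-Huang-Yang term $g_1$ disappear from the law (12). At leading order, the only nonlinear coefficients that act on a wide pulse are $g_2$ and $K_3$. Their effect can be calculated explicitly when there are many fragments.

**Theorem 4.** *Let $G,H\in H^1$, $a=e^{-i\theta z^3}G$ and $\Lambda=(2\pi)^3\int_{\mathbb R}\operatorname{Ai}^6$. As $\theta\to\infty$,*

$$\|a\|^2-\|\mathcal Sa\|^2=\frac{K_3\Lambda}{(3\theta)^{2/3}}\int|G|^6dz+o(\theta^{-2/3}), \tag{22}$$

$$\int\big(e^{i\theta z^3}\mathcal Sa-G\big)\bar H\,dz=-\frac{(ig_2+K_3/2)\Lambda}{(3\theta)^{2/3}}\int|G|^4G\bar H\,dz+o(\theta^{-2/3}). \tag{23}$$

*Proof.* The left side of (22) equals $K_3\iint|w|^6ds\,d\xi$. By Duhamel's formula, the left side of (23) equals $-i\iint Q(w)\bar w_H\,ds\,d\xi$, where $w_H$ is the linear wave with profile $e^{-i\theta z^3}H$.

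Both $w$ and $w_H$ satisfy (18), with their respective profiles and the same phase $\chi$. This phase cancels in both integrands. Hölder's inequality and $ds\,d\xi=\rho^4dz_0\,d\zeta$ give the result. ∎

By (23), the leading correction due to $g_2$ is, in this weak sense, a phase proportional to $|G|^4$. By (22), the loss per event decreases as the $-2/3$ power of the number of fragments. Stronger fragmentation therefore protects the condensate from recombination at the focus.

## 6. Narrow Pulses

The simulations of [1] start from a pulse of width of order one near the barrier top. We now show that the barrier stretches such a pulse into the form required by Theorem 1. Assume $\beta\ge\beta_0>0$, and take

$$\psi(x,0)=u_0(x)e^{ifx},\qquad c\,\varepsilon^{-2/3}\le f\ll\varepsilon^{-1},\qquad \gamma\log\frac1{\varepsilon f}=O(1), \tag{24}$$

where $u_0$ is a fixed Schwartz function. Thus $X(0)=0$ and $P(0)=f$. Negative $f$ follows by reflection. We choose $J(0)=1$ and $\dot J(0)=0$.

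Let $\ddot\ell=4\beta\ell$, with $\ell(0)=1$ and $\dot\ell(0)=0$. Then $\ell\ge\cosh(2\sqrt{\beta_0}\,t)$. The linear propagator of (9) is $M_\ell e^{-i\tau D^2}$, where $\tau=\int_0^t\ell^{-2}$ has finite limits at $\pm\infty$. Writing $U=M_\ell v$, Lemma 2 therefore defines

$$G_1=v(+\infty)\ \text{ for }v(0)=u_0,\qquad\text{and}\qquad\mathcal B:v(-\infty)\mapsto v(+\infty).$$

The passage over the barrier takes an unbounded time, so Lemma 1 requires some extra decay. Let $\mathcal H$ be the set of $g\in L^2$ such that $\|T_rg-g\|\le C|r|^p$ for some $C,p>0$. It contains the Schwartz functions.

**Lemma 3.** *The set $\mathcal H$ is preserved by $\mathcal S$, by $\mathcal B$, by $u_0\mapsto G_1$, and by multiplication by $e^{i\theta z^3}$. A solution of (9) with datum in $\mathcal H$ belongs to $L^{4/3}L^\infty$.*

*Proof.* The operators $\mathcal F$ and $e^{i\tau D^2}$ preserve $\mathcal H$, because conjugation by them changes $r$ linearly and adds a phase $O(|r|^2)$. The maps $g(t_0)\mapsto g(+\infty)$ preserve $\mathcal H$, because they are Lipschitz and commute with $T_r$.

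Averaging over $r_2$ shows that $g\in\mathcal H$ satisfies $\|g\|_{L^2(|z|>R)}\le CR^{-p}$. For $|r_1|\le1\le R$ it follows that

$$\|(e^{i\theta[(z+r_1)^3-z^3]}-1)g\|\le C(|r_1|R^2+R^{-p}).$$

The choice $R=|r_1|^{-1/4}$ proves invariance under the cubic phase.

Finally, Lipschitz dependence and averaging over $r$ give $\|U-U_\delta\|_{L^4L^\infty}\le C\delta^{p/2}$. The dispersive estimate gives

$$\|U_\delta(t)\|_\infty\le h(t)\|\Pi_\delta g(t)\|_1\le Ch(t)\delta^{-1/4}.$$

On a unit interval at distance $m\ge1$ from $t=0$, take $\delta=h(m)^2$. The $L^4L^\infty$ norm of $U$ on this interval is then exponentially small in $m$, which proves the last assertion. ∎

**Lemma 4.** *Let $I=[T_-,T_+]$, where $T_+\to\infty$ and either $T_-=0$ or $T_-\to-\infty$. Suppose that $|J|\to\ell$ locally uniformly and that, on $I$,*

$$|J|\ge ce^{c|t|},\qquad \varepsilon\max|J|\to0,\qquad |\nu|+\gamma|I|+\varepsilon\!\int_I|J|^3\le C .$$

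*Let $M_\ell v$ solve (9) with a datum in $\mathcal H$, given at $0$ or at $-\infty$ respectively. If $u=M_JE(t,0)v+o(1)$ at $T_-$, then this holds uniformly on $I$.*

*Proof.* Write $U_\delta=M_\ell v_\delta$ and $E=E(t,0)$, and take $\varphi=M_JEv_\delta$. For fixed $\delta$, the function $Ev_\delta$ is bounded in the Schwartz space. For fixed $t$, it tends to $v_\delta$ there. By (6),

$$M_J^{-1}\mathcal R(\varphi)=\big[J^{-2}\partial_z^2(Ev_\delta)-\ell^{-2}E\,\partial_z^2v_\delta\big]+\big[EM_\ell^{-1}F(U)_\delta-F_J(Ev_\delta)\big]-\varepsilon^2J^4z^4Ev_\delta .$$

The last term tends to zero in $L^1L^2$, because $\varepsilon^2\int_IJ^4\to0$. The norms of both brackets are dominated by $C_\delta e^{-c'|t|}+C\|F(U)\|$, which is integrable. The first bracket tends to zero for each $t$, and the norm of the second tends to $\|F(U)_\delta-F(U_\delta)\|$. Hence $\limsup\|\mathcal R(\varphi)\|_{L^1L^2}\le e_\delta$.

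Similarly, $\|\varphi\|_\infty\le C_\delta e^{-c|t|/2}$, and its pointwise limit is $\|U_\delta\|_\infty\le\|U\|_\infty$. By Lemmas 2 and 3, the upper limit of the exponential factor in Lemma 1 is bounded independently of $\delta$. We conclude by letting $\varepsilon\to0$ and then $\delta\to0$. ∎

**Theorem 5.** *Under (24), there is a time $T\asymp\log(1/\varepsilon f)$ such that $u=M_JE(t,0)v+o(1)$ uniformly on $[0,T]$, where $v(0)=u_0$. From time $T$, Theorem 1 applies with*

$$L\asymp\frac1{\varepsilon f},\qquad a_0=E(T,0)G_1 .$$

*The shape $G_1$ does not depend on the cubic modulation $\kappa$, and it is even if $u_0$ is even.*

*Proof.* Write $\ddot q=A_1q$ and $\ddot J=A_2J$, where

$$A_1=4\beta-6\kappa q-8q^2,\qquad A_2=4\beta-12\kappa q-24q^2 .$$

Fix $q_*>0$ such that $A_1,A_2\ge2\beta_0$ for $|q|\le q_*$. Let $T$ be the first time at which $q=q_*$. Since $q(0)=0$ and $\dot q(0)=2\varepsilon f$, comparison with hyperbolic functions gives $T\asymp\log(1/\varepsilon f)$ and $J\ge\cosh(\sqrt{2\beta_0}\,t)$ on $[0,T]$.

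The ratios $m_1=\dot q/q$ and $m_2=\dot J/J$ satisfy $\dot m_i=A_i-m_i^2$. They therefore lie between two positive constants on $[1,T]$. It follows that $\int_0^Tq\le C$ and $\int_0^TJ^3\le CJ(T)^3$. Furthermore,

$$\tfrac d{dt}(m_1-m_2)=-(m_1+m_2)(m_1-m_2)+O(q),$$

so $\int_1^T|m_1-m_2|\le C$. Thus $J/q$ varies only by a bounded factor on $[1,T]$, and $L=J(T)\asymp1/\varepsilon f$.

By (24), $L\to\infty$ and $\varepsilon L^3=O(1)$. Also $J\to\ell$ locally uniformly, since $q\to0$ on bounded intervals. Lemma 4 now applies on $[0,T]$. At time $T$, the quantities $q$, $\dot q$, $\dot J/J$, $\theta$ and $\gamma T$ are bounded, and $v(T)\to G_1$. These are the hypotheses of Theorem 1.

The last assertion holds because (9) does not contain $\kappa$ and preserves parity. ∎

In a static trap the pulse returns to the barrier top, and the argument can be iterated. Let $T_*$ be the time between consecutive crossings of $X=0$.

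**Theorem 6.** *Let $\beta$ be constant and $\kappa=0$. Assume (24), and suppose that*

$$\frac{\beta^3}{6\alpha f^3}\to\theta_*,\qquad\gamma T_*\to\Gamma .$$

*Define*

$$a_n=e^{\Gamma/4}e^{-i\theta_*z^3}G_n,\qquad G_{n+1}=\mathcal B\big(e^{\Gamma/4}e^{i\theta_*z^3}\mathcal Sa_n\big). \tag{25}$$

*For every fixed $n\ge1$, the $n$-th focus is the turning point $t_n=(n-\frac12)T_*$, and (14) holds there with incoming profile $a_n$. At the next crossing, for bounded $t$,*

$$u(y,nT_*+t)=e^{-i\pi n/2}\,U_n\big((-1)^ny,\,t\big)+o(1),$$

*where $U_n$ is the solution of (9) that defines $G_{n+1}$ in (25).*

*Proof.* In a static trap $P$ solves (5), and $\dot P(0)=0$. Hence $J=P/f$ exactly, and the foci are the turning points. Using $dX=2P\,dt$ and $P^2=f^2+\beta X^2-\alpha X^4$, we find

$$\theta(t)=\frac{4\alpha}{f^3}\int_0^tXP^3dt'=\frac{2\alpha}{f^3}\left(\frac{f^2X^2}2+\frac{\beta X^4}4-\frac{\alpha X^6}6\right).$$

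This vanishes at every crossing. At a turning point $\alpha X^2\to\beta$, and since $\alpha f^2\to0$, we obtain $\theta(t_n)\to\theta_*$.

By symmetry, $J(nT_*+t)=(-1)^nJ(|t|)$. The estimates in the proof of Theorem 5 therefore verify the hypotheses of Lemma 4 on $[nT_*-T,\,nT_*+T]$, after a shift of the time origin.

The intermediate intervals have bounded length, because their length converges to the time that the separatrix spends in $q\ge q_*$. Theorem 1 applies on them. By Lemma 3, all the profiles in (25) belong to $\mathcal H$. Alternating Theorem 1 and Lemma 4 proves the result by induction on $n$. ∎

For $\theta_*>0$ we have $T_*\asymp\log(1/\alpha)$. Since $n$ is arbitrary, Theorem 6 follows the nonlinear pulse through any multiple of the Ehrenfest time. The pulse recovers a width of order one at each crossing, and it is there that $g_1$ acts.

As $\theta_*\to\infty$, Theorem 2 reduces (25) to $G_{n+1}=\mathcal B(e^{\Gamma/2}G_n)$. For even $u_0\ne0$, these limiting profiles are even and nonzero. The pulse then shows the fringes (20) at every turning point, and it leaves each focus with the shape it had on arrival.

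## 7. Conclusions

We have derived the FR process from the mGPE in the limit of a wide trap. The evolution reduces to the profile law (12), in which a cubic phase alternates with a nonlinear scattering at each focus. Fragmentation sets in at widths of order $\alpha^{-1/6}$. For a narrow pulse launched over a static barrier, it is controlled by the parameter $\beta^3/(6\alpha f^3)$. The fragments appear at the foci, which need not lie on the barrier.

Fragmentation and regeneration occur under both quadratic and cubic modulation. At a focus, $g_2$ and $K_3$ are the only nonlinear coefficients that act at leading order, and the loss obeys (22). In a static trap, the return map (25) describes any fixed number of cycles.

These results are asymptotic. The limit $\varepsilon\to0$ is taken at fixed $K_3>0$ and before the limit of many fragments, and no convergence rate in $\varepsilon$ is claimed. Narrow pulses are treated only when $\beta(t)$ stays positive. The FR runs of [1] use $K_3=10^{-4}$ and $|f|=100\approx1/\varepsilon$, which lies outside (24). We therefore neither reproduce those runs quantitatively nor exclude the destruction seen in some of them. Theorem 3 does show that quadratic modulation alone does not force that destruction.
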